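\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Sharp Limits on Repulsive Gravity in Einstein-Maxwell Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how far and how strongly a static body can imitate a negative mass when the stresses holding it together are included and no symmetry is imposed on its matter. To first order in Newton's constant, every neutral source obeying the null energy condition is shown to have, on any axis, the potential of a positive superposition of taut drumheads. This gives the exact interval of radial accelerations attainable outside a body of mass $M$, charge $Q$ and radius $R$ with a Coulomb exterior. The optimal range of repulsion is $[(1+\sqrt5)/2]^{1/2}R$ for neutral bodies and $3R/2$ for charged ones. The interval is proved to be the weak-field limit of the accelerations attained by exact solutions obeying the weak energy condition. Finite ranges are also derived for arbitrary static electromagnetic exteriors in weak gravity, and for Weyl exteriors at any field strength.
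\end{abstract}

\maketitle

\section{Introduction}

Tension lowers the active gravitational mass of a body, so positive energy can repel. The oldest example is the Reissner-Nordstr\"om field, which pushes a neutral particle outward at radii $r<Q^2/M$ \cite{CruzIsrael}. Lentz \cite{Lentz} studied this effect numerically for extended spheres of prescribed charge. He proposed that an electric field acts as a negative mass density where its magnitude grows with radius, and as a positive one where it falls. The charge carriers in that work have no stress-energy. Including their dynamics and reducing the symmetry were left as the next steps.

Self-consistent repulsive sources are known in spherical symmetry. They include charged cores with vacuum-like stress \cite{Tiwari,Gron} and charged membranes \cite{Belinski}, and Gr{\o}n traced their repulsion to Poincar\'e stresses \cite{Gron}. The inequalities of Refs.~\cite{BohmerHarko,Andreasson,Anglada} between mass, charge and radius also assume spherical symmetry. Away from this symmetry, domain walls are known to repel \cite{Vilenkin,IpserSikivie}, and static disks with radial stress have been constructed \cite{GonzalezLetelier}. Lynden-Bell and Katz asked whether a static source of a vacuum field can repel, and suggested a tense sheet attached to a ring \cite{LBK}. I know of no earlier determination of the limits of repulsion for bounded bodies of arbitrary shape.

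Here I find these limits for weak fields with a vacuum or Coulomb exterior, and bound them in two more general settings. The sheet on a ring turns out to be extremal among all neutral sources. Section~\ref{theory} sets out the field equations and the sources considered. Section~\ref{results} derives the limits, first in linearized gravity and then for exact solutions. Section~\ref{discussion} compares them with the picture of Ref.~\cite{Lentz}, and Section~\ref{summary} collects the conclusions and open questions.

\section{Theory}
\label{theory}

Gaussian units are used, with Newton's constant and the speed of light equal to one. A static line element can be written as
\begin{equation}
ds^2=-e^{2u}dt^2+e^{-2u}h_{ij}dy^idy^j .
\end{equation}
Let $T_{\mu\nu}$ be the total stress-energy of matter and field, and put $\rho=e^{-4u}T_{00}$ and $p_{ij}=T_{ij}$. The Einstein equations are
\begin{align}
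\Delta_hu&=4\pi(\rho+\operatorname{tr}_hp),\label{E1}\\
G(h)&=8\pi p+2\,du\otimes du-|du|_h^2\,h,\label{E2}
\end{align}
where $G(h)$ is the Einstein tensor of $h$. In an electrostatic vacuum with potential $\Phi$,
\begin{equation}
\Delta_hu=e^{-2u}|d\Phi|_h^2,\qquad
\operatorname{div}_h(e^{-2u}\nabla\Phi)=0.\label{EV}
\end{equation}
The null energy condition (NEC) says that the tensor
\begin{equation}
S=\rho h+p
\end{equation}
is positive semidefinite. The weak energy condition (WEC) adds $\rho\ge0$.

To first order in the source, $u$ reduces to a potential $U$ on flat space. Equation~(\ref{E1}) and the divergence of Eq.~(\ref{E2}) become
\begin{equation}
U(x)=-\int\frac{\rho+\operatorname{tr}p}{|x-y|}\,d^3y,\qquad \partial_jp_{ij}=0.\label{lin}
\end{equation}
A \emph{source} will mean a pair $(\rho,p)$ of finite measures with $\partial_jp_{ij}=0$ and $S=\rho\delta+p\ge0$. Sheets and rings are therefore allowed. Stationary flows are also covered, because averaging the NEC over opposite directions removes the momentum density.

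The body lies in the closed ball $B$ of radius $R$. Outside $B$ there is at most a static electromagnetic field. The source is called \emph{neutral} if this field vanishes, and \emph{Coulomb} if it is the field of a central charge $Q$. The Coulomb class contains all spherical charge distributions and all static charges enclosed in a conducting sphere. The matter in $B$ may be arranged in any way.

Equilibrium will be used through the principle of virtual work,
\begin{equation}
\int p_{ij}\,\partial_iX_j=0,\label{vw}
\end{equation}
for test vector fields $X$. Optimizing over $X$ is the method of Michell's theory of frames \cite{Michell}. Linear fields $X$ give Laue's theorem $\int p_{ij}=0$, so the mass $M$ satisfies
\begin{equation}
M=\int(\rho+\operatorname{tr}p)=\int\rho,\qquad \int S_{ij}=M\delta_{ij}.\label{laue}
\end{equation}
The quantity to be bounded is the inward radial acceleration of a neutral particle released from rest at radius $r>R$,
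\begin{equation}
g=\partial_rU .
\end{equation}
Gravity is repulsive where $g<0$.

\section{Results}
\label{results}

\subsection{Drumhead and Charged Sphere}

Two elementary sources will generate the extremal cases. Use cylindrical coordinates $(\varpi,\phi,z)$, with the observer on the axis at $z=r$.

The first source is a \emph{drum} of unit mass, radius $a$ and height $z$. It consists of a horizontal disk with surface density $\sigma=1/\pi a^2$ and equal isotropic tension, bounded by a massless rim with hoop compression $\sigma a$. The rim balances the pull of the disk, so $\partial_jp_{ij}=0$. On the disk $S=\sigma\,\hat z\otimes\hat z$, and on the rim $S=\sigma a\,\hat\phi\otimes\hat\phi$, so the WEC holds. A drum of radius zero will mean a point mass.

The active mass $\rho+\operatorname{tr}p$ totals $-1$ on the disk and $+2$ on the rim. Put
\begin{equation}
Z=r-z>0,\qquad d=\sqrt{a^2+Z^2},\qquad c=Z/d ,
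\end{equation}
so that $c$ is the cosine of the half-angle subtended by the drum. A ring and a uniform disk of unit mass have axial potentials $-1/d$ and $-2/(d+Z)$. The drum therefore has $U=-w$ and $g=k$, where
\begin{align}
w(a,Z)&=\frac2d-\frac2{d+Z}=\frac{2Z}{d(d+Z)},\label{w}\\
k(a,Z)&=-\partial_Zw=\frac{2}{d^2}\Big(c-\frac1{1+c}\Big).\label{k}
\end{align}
It repels exactly when $c^2+c<1$, that is, when
\begin{equation}
c<c_*=\frac{\sqrt5-1}{2},\qquad \arccos c_*\approx51.8^\circ .
\end{equation}

The second source is Poincar\'e's charged sphere \cite{Poincare}. It has a Coulomb exterior and
\begin{equation}
\rho=\frac{Q^2}{8\pi R^4},\qquad p_{ij}=-\rho\,\delta_{ij}\qquad\text{in }B .
\end{equation}
Its radial stress is continuous at $r=R$, so it is in equilibrium, and $S=0$ in $B$. Its mass and exterior acceleration are
\begin{equation}
M_P=\frac{2Q^2}{3R},\qquad
g_P(r)=\frac{Q^2}{r^2}\Big(\frac2{3R}-\frac1r\Big).\label{P}
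\end{equation}

\subsection{Neutral Body of Arbitrary Shape}

Drums account for everything a neutral source can do on an axis.

\begin{theorem}\label{T1}
Take any compactly supported source and any axis. There is a positive measure $\mu$ on pairs $(a,z)$, of total mass $M$, such that
\begin{equation}
U(r)=-\int w(a,r-z)\,d\mu(a,z)\label{rep}
\end{equation}
at every axis point $r$ above the source. Each pair in the support of $\mu$ has $a\le\varpi$ for some point $(\varpi,\phi,z)$ in the support of the source.
\end{theorem}

\noindent\emph{Proof.} For a source point, write $Z=r-z$ and $d=\sqrt{\varpi^2+Z^2}$. Consider the vector field
\begin{equation}
X=\frac{\varpi}{d+Z}\,\hat\varpi-\ln(d+Z)\,\hat z ,
\end{equation}
which is smooth for $Z>0$. Its derivatives are
\begin{align}
\partial_zX_z&=\frac1d, & \partial_\varpi X_\varpi&=\frac{Z}{d(d+Z)},\nonumber\\
\frac{X_\varpi}{\varpi}&=\frac1{d+Z}, & \partial_zX_\varpi&=-\partial_\varpi X_z=\frac{\varpi}{d(d+Z)} .
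\end{align}
Hence $K_{ij}=\delta_{ij}/d-\partial_{(i}X_{j)}$ is diagonal in the cylindrical frame, with
\begin{equation}
K_{zz}=0,\quad K_{\varpi\varpi}=\frac1{d+Z},\quad K_{\phi\phi}=\frac{Z}{d(d+Z)} .
\end{equation}
In particular $\operatorname{tr}K=1/d$. Equation~(\ref{vw}) gives $\int\operatorname{tr}p/d=\int K_{ij}p_{ij}$, and therefore
\begin{equation}
-U(r)=\int K_{ij}(\rho\delta_{ij}+p_{ij})=\int K_{ij}S_{ij}.\label{KS}
\end{equation}

Both nonzero entries of $K$ are drum potentials. One is $2K_{\phi\phi}=w(\varpi,Z)$. For the other, the derivatives above show that $w(a,Z)=\partial_a[2a/(d+Z)]$ with $d=\sqrt{a^2+Z^2}$, so
\begin{equation}
2K_{\varpi\varpi}=\int_0^1w(s\varpi,Z)\,ds .
\end{equation}
Define $\mu$, independently of $r$, by
\begin{equation}
\int f\,d\mu=\frac12\int\Big[f(\varpi,z)S_{\phi\phi}+S_{\varpi\varpi}\!\int_0^1\! f(s\varpi,z)\,ds\Big].
\end{equation}
On the axis, any orthonormal horizontal pair may serve as $\hat\varpi,\hat\phi$. The NEC makes $\mu$ positive, and it has the stated support. Its total mass is $\frac12\int(S_{xx}+S_{yy})=M$ by Eq.~(\ref{laue}). Equation~(\ref{KS}) is now Eq.~(\ref{rep}). \hfill$\square$

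\medskip
Differentiating in $r$ gives
\begin{equation}
g=\int k\,d\mu .\label{gk}
\end{equation}
Suppose the source lies in a circular cone with apex at the observer and half-angle at most $\arccos c_*$. Then every drum in $\mu$ has $c\ge c_*$, so the axial acceleration cannot point away from the source. Every wider cone contains a repelling drum. The angle $\arccos c_*$ is thus the exact threshold for repulsion.

The theorem also classifies axisymmetric fields, since these are determined by their values on the axis. \emph{The exterior potentials of axisymmetric neutral sources in $B$ are precisely the positive superpositions of the potentials of coaxial drums in $B$.}

Sharp multipole bounds follow from a single drum. For example, its quadrupole moment is $z^2-\frac34a^2$. Hence $M_2=\int(\rho+\operatorname{tr}p)(z^2-\frac12\varpi^2)$ ranges over exactly
\begin{equation}
-\tfrac34MR^2\le M_2\le MR^2 .
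\end{equation}
With nonnegative active mass, the lower limit would be $-\frac12MR^2$.

\subsection{Charged Body of Arbitrary Shape}

Let $k_-(r)$ and $k_+(r)$ be the least and greatest values of $k$ over drums in $B$. A rim at distance $d$ from the observer lies in $B$ exactly when
\begin{equation}
c\ge c(d)=\frac{r^2-R^2+d^2}{2rd} .
\end{equation}
At fixed $d$, the function $k$ increases with $c$ and equals $1/d^2$ at $c=1$. Therefore
\begin{align}
k_-(r)&=\min_{|d-r|\le R}\frac2{d^2}\Big(c(d)-\frac1{1+c(d)}\Big),\\
k_+(r)&=(r-R)^{-2}.
\end{align}
The minimum of $c(d)$ is $\sqrt{1-R^2/r^2}$, and $1-c_*^2=c_*$. So $k_-(r)$ has the sign of $r-r_*$, where
\begin{equation}
r_*=\frac{R}{\sqrt{c_*}}=\Big(\frac{1+\sqrt5}{2}\Big)^{1/2}R\approx1.272\,R .
\end{equation}

\begin{theorem}\label{T2}
Every Coulomb or neutral source has $M\ge M_P$. At every point of radius $r>R$ it satisfies $g_-\le g\le g_+$, where
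\begin{equation}
g_\pm=g_P(r)+(M-M_P)\,k_\pm(r).\label{main}
\end{equation}
For any $Q$ and any $M\ge M_P$, every value in this interval is attained by a source obeying the WEC.
\end{theorem}

\noindent\emph{Proof.} Subtract the Poincar\'e sphere of charge $Q$. The difference is in equilibrium and is supported in $B$. Since the Poincar\'e sphere has $S=0$ in $B$, the difference still has $S\ge0$. It is thus a neutral source of mass $M-M_P$.

Apply Theorem~\ref{T1} on the axis through the center and the observer. The measure $\mu$ is carried by drums in $B$ and has total mass $M-M_P$, which is therefore nonnegative. Equation~(\ref{gk}) gives the bounds.

Conversely, $k$ is continuous on the connected set of drums in $B$, so it takes every value in $[k_-,k_+]$. The Poincar\'e sphere together with one drum of mass $M-M_P$ then realizes any prescribed $g$ in the interval. \hfill$\square$

\medskip
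The inequality $M\ge M_P$ is the classical factor $4/3$ of electron theory. The new content is Eq.~(\ref{main}). Since $r_*<3R/2$, it divides the exterior into three zones.
\begin{enumerate}
\item For $R<r<r_*$, repulsion is possible for every charge and every admissible mass $M>0$.
\item For $r_*\le r<3R/2$, a neutral body cannot repel. A charged body can do so exactly when $(M-M_P)k_-(r)<-g_P(r)$.
\item For $r\ge3R/2$, no Coulomb source repels, however its matter is arranged.
\end{enumerate}

Giving up spherical symmetry increases the possible strength of repulsion without limit. A spherical source has $g=M/r^2-Q^2/r^3\ge-M/2r^2$. In contrast, a drum with $c=2/5$ has $k=-88/(875Z^2)$, and it fits in $B$ with $Z/(r-R)\to1$ as $r\to R$. A neutral body can therefore achieve
\begin{equation}
g<-\frac{M}{10\,(r-R)^2}
\end{equation}
for all $r$ close enough to $R$.

\subsection{Exact Solutions}

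Theorem~\ref{T2} also governs the nonlinear equations in the weak-field limit. Set $R=1$ and define
\begin{equation}
\|f\|=\sup\big[(1+|y|)|f|+(1+|y|)^2|\partial f|\big].
\end{equation}
Let $\mathcal A(\epsilon)$ be the set of exact static solutions on $\mathbb R\times\mathbb R^3$ with the following properties.
\begin{itemize}
\item The fields $u$ and $h$ are $C^1$, and are smooth up to the unit sphere from either side.
\item They satisfy $\|u\|+\|h-\delta\|\le\epsilon$.
\item The WEC holds in $B$.
\item The exterior is an electrostatic vacuum, with $\Phi$ constant on the unit sphere and zero at infinity.
\end{itemize}
No symmetry is assumed, and $\Phi\equiv0$ is allowed. Here $M=\int(\rho+\operatorname{tr}_hp)\,dV_h$ is the Komar mass, $Q$ is the total charge, and $g=\partial_ru$.

\begin{theorem}\label{T3}
Fix $r>1$.

(a) For every $\eta>0$ there is an $\epsilon>0$ such that every solution in $\mathcal A(\epsilon)$ satisfies $M_P\le(1+\eta)M$ and, at all points of radius $r$,
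\begin{equation}
g_--\eta M\le g\le g_++\eta M .
\end{equation}

(b) If $M>M_P$ and $g_-<g<g_+$, there are solutions in $\mathcal A(C\epsilon)$, for a constant $C$ and all small $\epsilon$, whose mass, squared charge and acceleration at a point of radius $r$ are $\epsilon(M,Q^2,g)+O(\epsilon^2)$. If $Q=0$, their exterior is vacuum.
\end{theorem}

\noindent\emph{Proof of (a).} Suppose the claim fails along a sequence with $\epsilon_n\to0$, at points $x_n\to x$. Put
\begin{equation}
N_n=Q_n^2+\int_B(\rho_n+\operatorname{tr}S_n)\,dV .
\end{equation}
If $N_n=0$, the source and $u_n$ vanish and the claim holds. So $N_n>0$. We pass to subsequences as needed.

First consider the electric field. Write $\Phi_n=b_n\psi_n$, where $\psi_n$ solves the second of Eqs.~(\ref{EV}) with boundary value $1$. Applied to $2|y|^{-1}-|y|^{-3/2}$, the operator in that equation gives $-\frac34|y|^{-7/2}+O(\epsilon_n|y|^{-4})$, which is negative for large $n$. The maximum principle gives $0\le\psi_n\le2/|y|$. Rescaled $C^{1,\alpha}$ estimates \cite{GT} then give $|\partial\psi_n|\le C|y|^{-2}$, and $\psi_n\to1/|y|$ locally in $C^1$ up to the sphere. Hence $Q_n=b_n(1+o(1))$. The exterior stress-energy divided by $N_n$ is bounded by $C|y|^{-4}$, and it converges to that of a Coulomb field with $q^2=\lim Q_n^2/N_n$.

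In $B$, the WEC gives $|p_n|\le C(\rho_n+\operatorname{tr}S_n)$. So $(\rho_n,p_n)/N_n$ converges weakly on $\mathbb R^3$ to measures $(\rho,p)$ with $\rho\ge0$, $S\ge0$ and
\begin{equation}
q^2+\int_B(\rho+\operatorname{tr}S)=1 .\label{norm}
\end{equation}
Multiplying Eq.~(\ref{E1}) by $u_n$ and integrating gives
\begin{equation}
\int|du_n|^2\,dV=-4\pi\int u_n(\rho_n+\operatorname{tr}p_n)\,dV\le C\epsilon_nN_n .
\end{equation}
The right side of Eq.~(\ref{E2}) has zero $h_n$-divergence in the sense of distributions. After division by $N_n$ its gradient terms tend to zero in $L^1$, and the Christoffel symbols tend to zero uniformly. Thus $\partial_jp_{ij}=0$, and the limit is a Coulomb or neutral source. Its mass is $m=\lim M_n/N_n$. Equations~(\ref{laue}) and (\ref{norm}), with $m\ge2q^2/3$, give $1\le\frac32m+4m$. Hence $m>0$.

The Green functions of $\Delta_{h_n}$ are bounded by $C/|x-y|$ uniformly in $n$ \cite{LSW}. So $u_n/N_n$ is bounded in $L^2_{\rm loc}$, and is bounded pointwise by $C/|y|$ away from $B$. Since $h_n\to\delta$ in $C^1$, its weak limit solves the flat Poisson equation and is the potential $U$ of Eq.~(\ref{lin}). Near $x$ the rescaled right sides of Eq.~(\ref{E1}) are uniformly bounded, so the convergence there is in $C^1$. The limiting source violates one of the inequalities of Theorem~\ref{T2} by at least $\eta m>0$, a contradiction.

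\medskip
\noindent\emph{Proof of (b).} Begin with a first-order source having the prescribed $M$, $Q$ and $g$. It consists of the Poincar\'e sphere, a uniform ball of dust of small mass filling $B$, and one drum in the interior of $B$. The strict inequalities leave room for this choice. Convolve the drum with a narrow spherical mollifier. This preserves equilibrium and the WEC, and by the mean value property it preserves the exterior potential.

The resulting $(\rho,p)$ is axisymmetric and smooth on $B$, where $\rho$ and $S$ are strictly positive. Let $U$ be its potential. Put $\bar\gamma_{ij}=4\int p_{ij}/|x-y|$ and $\gamma=\bar\gamma-\delta\operatorname{tr}\bar\gamma$. The linearized Einstein tensor of $\gamma$ is $8\pi p$. Both $U$ and $\gamma$ are $C^1$ and smooth up to the sphere from either side.

Next construct an exact exterior in Weyl's form \cite{Weyl,Stephani},
\begin{equation}
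h=e^{2\nu}(d\varpi^2+dz^2)+\varpi^2d\phi^2 .\label{weyl}
\end{equation}
In this form Eqs.~(\ref{EV}) hold with the flat operators, and the remaining equations determine $\nu$ by a quadrature. With $u=\epsilon v$ and $\Phi=\sqrt\epsilon\,\psi$, they read
\begin{equation}
\Delta v=e^{-2\epsilon v}|\nabla\psi|^2,\qquad \Delta\psi=2\epsilon\nabla v\cdot\nabla\psi .
\end{equation}
Prescribe $v=U$ and $\psi=Q$ on the sphere, with decay at infinity. At $\epsilon=0$ the solution is $(U,Q/|y|)$.

The exterior Dirichlet inverse of $\Delta$ is bounded from weighted H\"older functions of order $|y|^{-4}$ to those of order $|y|^{-1}$, with a gain of two derivatives. After it is applied, the linearization of the system at $\epsilon=0$ is triangular with the identity on the diagonal. The implicit function theorem gives an axisymmetric solution depending smoothly on $\epsilon$. The quadrature has $d\nu=O(\epsilon|y|^{-3})$, and $\nu$ is constant on each half of the axis. Choosing $\nu=0$ at infinity makes the whole exterior axis regular.

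This exterior has $h=\delta+\epsilon\gamma'+O(\epsilon^2)$, where $\gamma'$ and $\gamma$ have the same linearized Einstein tensor outside $B$. In three dimensions their difference then has zero linearized curvature. The exterior is simply connected, so $\gamma'-\gamma=\mathcal L_\xi\delta$ for a vector field $\xi$. Extend $\xi$ smoothly into $B$ and add $\mathcal L_\xi\delta$ to $\gamma$, so that $\gamma=\gamma'$ outside.

The exterior remainders $u-\epsilon U$ and $h-\delta-\epsilon\gamma$ are $O(\epsilon^2)$ with their derivatives up to any fixed order. Extend them smoothly into $B$ with the same bound. This defines $u$ and $h$ everywhere, with the required regularity. Take the electric field to vanish in $B$, and define the matter there by Eqs.~(\ref{E1}) and (\ref{E2}). Its stress-energy is $\epsilon(\rho,p)+O(\epsilon^2)$ uniformly, so it obeys the WEC for small $\epsilon$. The Bianchi identity supplies the balance of forces, including that on the surface charge. The stated expansions hold by construction. \hfill$\square$

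\medskip
The radii $r_*$ and $3R/2$ are therefore also the thresholds for exact solutions. At any fixed larger radius, all sufficiently weak solutions of positive mass in the corresponding class attract. At any smaller radius outside $B$, there are arbitrarily weak solutions that repel.

\subsection{General Exterior Fields and Strong Gravity}

A finite range survives when the exterior field is not Coulomb, and in a large class of strong fields. Both results rest on a Harnack estimate.

A harmonic function outside the unit ball that vanishes at infinity is the spherical average $\langle Pf\rangle$ of its boundary values $f$ against the Poisson kernel
\begin{equation}
P=\frac{r^2-1}{(r^2+1-2r\cos\theta)^{3/2}} .
\end{equation}
Put $A=-\partial_rP$. Then $\langle P\rangle=1/r$ and $\langle A\rangle=1/r^2$, and
\begin{align}
\frac AP&=\frac{3(r-\cos\theta)}{r^2+1-2r\cos\theta}-\frac{2r}{r^2-1}\nonumber\\
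&\ge\frac3{r+1}-\frac{2r}{r^2-1}=\frac{r-3}{r^2-1}\equiv\lambda .\label{harnack}
\end{align}
The inequality reduces to $(r-1)(1+\cos\theta)\ge0$. Apply it on spheres with radii decreasing to $R$. It shows that a positive harmonic function outside $B$ that vanishes at infinity has negative radial derivative for $r>3R$.

\begin{theorem}\label{T4}
For a source with arbitrary static electric and magnetic fields outside $B$, decaying at infinity, $g\ge0$ at every point with $r>4R$.
\end{theorem}

\noindent\emph{Proof.} Fix $x$ outside $B$, and use $X=n=(y-x)/|y-x|$ in Eq.~(\ref{vw}). Cutoffs at $x$ and at infinity contribute nothing, since $p$ is bounded near $x$ and decays as $|y|^{-4}$. With $\partial_in_j=(\delta_{ij}-n_in_j)/|y-x|$, this gives
\begin{equation}
U(x)=-\int\frac{S(n,n)}{|x-y|}\le0 .
\end{equation}
This is a companion of the light-cone inequality of Visser, Bassett and Liberati \cite{VBL}.

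Let $\Phi$ and $\Psi$ be the decaying electric and magnetic scalar potentials outside $B$. There $\Delta U=|\nabla\Phi|^2+|\nabla\Psi|^2$, so
\begin{equation}
H=\tfrac12(\Phi^2+\Psi^2)-U
\end{equation}
is harmonic, and $H\ge\frac12(\Phi^2+\Psi^2)$. Choose units in which a sphere slightly larger than $B$ has radius $1$ and $r\ge4$. Then
\begin{equation}
g=\langle AH\rangle-\langle P\Phi\rangle\langle A\Phi\rangle-\langle P\Psi\rangle\langle A\Psi\rangle .
\end{equation}
The Cauchy-Schwarz inequality and Eq.~(\ref{harnack}) give
\begin{equation}
\langle P\Phi\rangle^2\le\frac{\langle A\Phi^2\rangle}{r\lambda},\qquad
\langle A\Phi\rangle^2\le\frac{\langle A\Phi^2\rangle}{r^2},
\end{equation}
and likewise for $\Psi$. Hence $g\ge[1-2(r^3\lambda)^{-1/2}]\langle AH\rangle$. This is nonnegative because $r^3\lambda>r(r-3)\ge4$. \hfill$\square$

\medskip
For strong fields, put $V=e^u$. A \emph{Weyl exterior} is one of the form (\ref{weyl}) on the region $r^2=\varpi^2+z^2>R^2$ that is either vacuum or an electrostatic vacuum with
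\begin{equation}
V^2=1-2b\Phi+\Phi^2
\end{equation}
for a constant $b$ \cite{Weyl,Stephani}. This class contains all static axisymmetric vacuum fields and all Reissner-Nordstr\"om fields. The radii below are measured in these canonical coordinates.

\begin{theorem}\label{T5}
Consider a smooth static space-time obeying the NEC, with $V>0$, whose spatial slice has no boundary and consists of a compact region and one asymptotically flat end. Suppose it has a non-flat Weyl exterior. Then $\partial_rV>0$ for $r>3R$. No smallness or interior symmetry is required.
\end{theorem}

\noindent\emph{Proof.} The first step is $V\le1$ everywhere. This is an application of the volume comparison of Wylie and Yeroshkin \cite{WY} and of Borghini and Fogagnolo \cite{BF}, and the argument is short enough to include.

Let $\ell$ be the distance from a point $o$ in the optical metric $e^{-4u}h$. Along a minimizing light ray from $o$, the quantity $s=\int V^2d\ell$ is an affine parameter. Let $J$ be the physical cross-section of the beam per unit solid angle at $o$. The Raychaudhuri equation and the NEC make $\sqrt J$ concave in $s$, and its initial slope is $1/V(o)$. Hence $J\le s^2/V(o)^2$.

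The optical volume element is $JV^{-2}d\ell\,d\Omega$. As $\ell\to\infty$, both $V$ and $s/\ell$ tend to $1$ uniformly over minimizing rays. So the optical ball of radius $\ell$ has volume at most $\frac43\pi\ell^3(1+o(1))/V(o)^2$. By asymptotic flatness its volume is $\frac43\pi\ell^3(1+o(1))$. Thus $V(o)\le1$.

In a vacuum Weyl exterior, $-u$ is now a nonnegative flat-harmonic function. It is positive unless the exterior is flat, and Eq.~(\ref{harnack}) gives the claim.

In the charged case, choose the sign of $\Phi$ so that $b\ge0$. Then $V\le1$ gives $0\le\Phi\le2b$, and $b>0$ since the exterior is not flat. By Eq.~(\ref{EV}), the function
\begin{equation}
\psi(\Phi)=\int_0^\Phi\frac{d\Phi'}{1-2b\Phi'+\Phi'^2}
\end{equation}
is flat-harmonic and positive. So $\partial_r\psi<0$, and hence $\partial_r\Phi<0$, for $r>3R$. Since $\partial_rV^2=2(\Phi-b)\partial_r\Phi$, it remains to show that $\Phi<b$ there.

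If $b\ge1$, then $\Phi$ can never equal $b$, where $V^2$ would be nonpositive. It vanishes at infinity, so $\Phi<b$ throughout. If $b<1$, the integrand is symmetric about $b$, so $\psi\le\psi(2b)=2\psi(b)$. The maximum principle gives $\psi\le2\psi(b)R/r$, which is less than $\psi(b)$ for $r>2R$. \hfill$\square$

\section{Discussion}
\label{discussion}

The carriers of charge cannot be left out of the stress-energy. The divergence of the Maxwell tensor is the Lorentz force, and the Einstein equations require something to balance it. The space-times reported in Ref.~\cite{Lentz} have a time component that falls from the center to infinity, so that $V>1$ in the normalization used here. The first step of Theorem~\ref{T5} shows that no source obeying the NEC produces such a profile. Regular bodies of this kind can repel only over a limited range.

The sign of the field gradient does not by itself decide the sign of the active mass. An electric field always contributes $E^2/4\pi\ge0$, and dust can be added at first order without changing the field. The negative contribution comes from tension in the supporting matter, as Gr{\o}n found for spheres \cite{Gron}. Equation~(\ref{main}) replaces the gradient rule with a necessary and sufficient condition for exterior repulsion, valid for any arrangement of that matter.

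Electromagnetism does retain a distinct role. Neutral matter can repel, and near the surface it can do so far more strongly per unit mass than any charged sphere. It cannot repel at or beyond $1.273R$, however. A Coulomb field, which places part of the active mass outside the observer's radius, extends the range to $3R/2$.

All the upper bounds hold in particular under the dominant energy condition. The Poincar\'e sphere obeys that condition, so $3R/2$ remains optimal. The drum does not, because its rim is massless. Giving the rim an energy per length equal to its compression repairs this, and a disk of mass $m$ then produces
\begin{equation}
g=\frac{2m}{d^2}\Big(2c-\frac1{1+c}\Big).
\end{equation}
This is negative for $c<(\sqrt3-1)/2$, which can be arranged within $B$ whenever $r<(4/3)^{1/4}R$. The optimal neutral range under the dominant energy condition therefore lies between $(4/3)^{1/4}R\approx1.075R$ and $r_*$.

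\section{Summary}
\label{summary}

This paper bounds the negative-mass behavior of static bodies once their supporting stresses are included. At first order, the axial field of any neutral source obeying the null energy condition is a positive superposition of drum fields. This yields the sharp cone angle $\arccos[(\sqrt5-1)/2]$ for repulsion, a classification of axisymmetric exterior fields, and the exact interval (\ref{main}) of accelerations outside neutral and Coulomb sources. The optimal ranges are $[(1+\sqrt5)/2]^{1/2}R$ and $3R/2$, and they are also the thresholds for exact solutions in the weak-field limit. Repulsion is confined within $4R$ for arbitrary static electromagnetic exteriors at first order, and within $3R$ for Weyl exteriors at any field strength.

The constants $4$ and $3$ are not claimed to be optimal. Their best values, the exact neutral range under the dominant energy condition, and the stability of the extremal bodies remain open.

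\end{document}
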